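\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\La}{\mathcal L}
\newcommand{\pf}{\mathrm{Pref}(\mathcal L)}
\newcommand{\en}{\mathrm{end}}

\title{Wheeler Languages by Remembering the Last Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

The Burrows-Wheeler Transform \cite{BW94} makes a string searchable by
sorting its positions according to their contexts. Gagie, Manzini, and
Sir\'en \cite{GMS17} identified the labelled graphs whose nodes can be sorted
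in the same way, and called them Wheeler graphs. A regular language is
\emph{Wheeler} when some automaton for it has such a graph of transitions.
This automaton may have to be exponentially larger than the minimum DFA, so it
is not obvious that the property can be tested efficiently.

Alanko, D'Agostino, Policriti, and Prezza
\cite[Theorems 3.3 and 3.4]{ADPP21} showed that it can. They proved that a
language fails to be Wheeler exactly when its minimum DFA, with $n$ states,
has two distinct states which carry cycles with the same label $\gamma$, and
which are reached by words $\mu,\nu$ shorter than $\gamma$ and lying on the
same side of $\gamma$ in the co-lexicographic order. Moreover, one can take
$|\gamma|\le 2+n+2n^2+n^3$, and the condition can be checked in polynomial
time. Their argument goes through a Myhill-Nerode theorem for Wheeler
languages, a characterisation by infinite monotone sequences, a case analysis
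that shortens three words at once, and a dynamic program.

The simplest later treatment known to us is by Becker et al.\ \cite{BCK23}.
They reduce the test to finding a cycle in a subgraph of the square of the
minimum DFA, and obtain time $O(mn)$ for $m$ transitions. Their proof takes
the characterisation by monotone sequences as its starting point, and so still
rests on the Myhill-Nerode theory of \cite{ADPP21}. It then works with infima
and suprema of sets of words, which may be infinite strings.

\medskip

In this paper we prove the theorem of \cite{ADPP21} directly from the
definition of Wheeler automaton. The idea is that, if any Wheeler automaton for
the language exists, then the following one will do:
\begin{center}
\emph{run the minimum DFA, and remember the last $n^3$ letters read.}
\end{center}
If this automaton is not Wheeler, a single use of the pigeonhole principle
produces the two cycles. This step replaces the convex refinement of the
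Myhill-Nerode equivalence, the extraction of monotone subsequences, and the
backward induction of \cite{BCK23}. No infinite string is needed either. One
reachability lemma then gives both the length bound and the algorithm. The
bound comes out as $|\gamma|<2n^2+n$, and an example shows that the quadratic
order is optimal. The only results we use without proof are the classical ones
on minimising a DFA and searching a graph.

\medskip

Several ingredients are not new. Lemma \ref{convex}, and the passage from a
convex equivalence to a Wheeler DFA, are due to Alanko et al.\
\cite{ADPP20,ADPP21}, who also pump equally labelled cycles to refute
Wheelerness. Condition (b) of Theorem \ref{main} is the criterion of
\cite[Theorem 3]{BCK23}, in the form given in \cite[Lemma 1]{BCD25}. Both
\cite{ADPP21} and \cite{BCK23} argue by cases on the position of words relative
to powers of $\gamma$, and \cite[Lemma 2]{BCD25} observes that three equally
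labelled cycles rule out Wheelerness. Searches on pairs of states like the one
in Lemma \ref{square} occur in \cite{CP21,BCD25}, and the bound $n^2+n$ of that
lemma occurs in \cite{DMP23}. Remembering the last letters is the principle of
de Bruijn graphs, which are among the original examples of Wheeler graphs
\cite{GMS17}. Our contribution is the direct construction in Lemma
\ref{window} and the short proof that it makes possible. To our knowledge, the
quadratic bound on $\gamma$ and its optimality are also new.

\medskip

Section \emph{Basics} fixes the notation. Section \emph{Wheeler Automata and
Convex Sets} contains one lemma that takes a Wheeler automaton as given and one
that builds it. Section \emph{Testing Wheelerness} proves the characterisation
and derives the algorithm. We close with \emph{Conclusions and Open Problems}.

\section{Basics}

\subsection{Automata}

An NFA over a finite alphabet $\Sigma$ is a tuple $\A=(Q,s,\delta,F)$ of
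states, initial state, transition function, and final states, with $\delta$
extended to words as usual. In a DFA, $\delta(q,\alpha)$ is either a single
state or undefined, and we put
\[ I_u=\{\alpha\in\Sigma^*:\delta(s,\alpha)=u\}. \]
A word $\gamma\neq\epsilon$ is a \emph{common cycle} of some states if
$\delta(u,\gamma)=u$ for each of these states $u$. Its positive powers are then
common cycles too.

Throughout, $\La$ is a non-empty regular language and $\pf$ is the set of
prefixes of its words. An automaton is \emph{trimmed} if each state lies on a
path from $s$ to $F$. A trimmed DFA for $\La$ can read exactly the words of
$\pf$. The \emph{minimum} DFA of $\La$ is trimmed, and words reaching distinct
states of it have distinct right contexts
$\alpha^{-1}\La=\{\theta:\alpha\theta\in\La\}$.\footnote{We use the last fact
only for states lying on cycles. It is therefore harmless to split off a copy
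of $s$ without incoming edges, as the conventions of \cite{ADPP21} ask.}

\subsection{Convex Sets}

Fix a linear order $\prec$ on $\Sigma$, and a new symbol $\#$ smaller than
every letter. Let $\en(\alpha)$ be the last letter of $\alpha$, with
$\en(\epsilon)=\#$. The \emph{co-lexicographic} order is the linear order on
$\Sigma^*$ given by
\begin{equation}\label{colex}
\alpha\prec\beta \iff \alpha=\xi\theta \text{ and } \beta=\zeta\theta
\text{ for some } \xi,\zeta,\theta \text{ with } \en(\xi)\prec\en(\zeta).
\end{equation}
In other words, we read from the right and stop at the first difference. This
gives three immediate properties.
\begin{itemize}
\item[(P1)] $\alpha\prec\beta$ if and only if $\alpha\theta\prec\beta\theta$.
\item[(P2)] If $\alpha\prec\beta\prec\alpha'$, then every common suffix of
$\alpha$ and $\alpha'$ is a suffix of $\beta$.
\item[(P3)] Let $|\alpha|<|\gamma|$. If $\alpha\prec\gamma$ then
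$\alpha\prec\xi\gamma$ for all $\xi$, and otherwise $\xi\gamma\prec\alpha$ for
all $\xi$.
\end{itemize}
For (P3), note that the comparison stops before $\xi$ is reached.

A set $C\subseteq\pf$ is \emph{convex} if it contains every word of $\pf$ that
lies between two of its elements. Of two disjoint convex sets, one lies
entirely before the other.

\section{Wheeler Automata and Convex Sets}

\begin{definition}[\cite{GMS17,ADPP21}]
A \emph{Wheeler NFA} (WNFA) is an NFA with a linear order $<$ on its states,
in which $s$ is the minimum and has no incoming edges, and in which any two
transitions $p\in\delta(p_0,a)$ and $q\in\delta(q_0,b)$ satisfy:
\begin{itemize}
\item[(i)] if $a\prec b$, then $p<q$;
\item[(ii)] if $a=b$ and $p_0<q_0$, then $p\le q$.
\end{itemize}
A WDFA is a deterministic WNFA. A language is \emph{Wheeler} if some WNFA
recognises it.
\end{definition}

\subsection{Convex Sets from Wheeler Automata}

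The following known property is all we need to know about a given WNFA.

\begin{lemma}\label{convex}
Let $\B$ be a WNFA for $\La$, and let $S(\alpha)$ be the set of states of $\B$
reached by $\alpha$. If $\alpha\prec\beta\prec\alpha'$ are in $\pf$ and
$S(\alpha)=S(\alpha')$, then $S(\beta)=S(\alpha)$.
\end{lemma}

\begin{proof}
We first prove, by induction on $|\xi|$, that
\begin{equation}\label{swap}
\xi\prec\zeta,\quad p\in S(\xi),\quad q\in S(\zeta),\quad q\le p
\qquad\Longrightarrow\qquad p\in S(\zeta),\quad q\in S(\xi).
\end{equation}
This is trivial for $q=p$, so let $q<p$. Then $p\ne s$, hence $\xi=\xi_0a$ and
$\zeta=\zeta_0b$ for some letters $a\preceq b$. Choose $p_0\in S(\xi_0)$ and
$q_0\in S(\zeta_0)$ with $p\in\delta(p_0,a)$ and $q\in\delta(q_0,b)$. Since
$q<p$, property (i) forces $a=b$, so that $\xi_0\prec\zeta_0$, and property
(ii) forces $q_0\le p_0$. By induction $p_0\in S(\zeta_0)$ and
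$q_0\in S(\xi_0)$. Reading $a$ gives (\ref{swap}).

Now take any $p\in S(\alpha)=S(\alpha')$ and any $q\in S(\beta)$. Apply
(\ref{swap}) to $\alpha\prec\beta$ if $q\le p$, and to $\beta\prec\alpha'$ if
$p\le q$. In both cases $p\in S(\beta)$ and $q\in S(\alpha)$. The two sets are
non-empty, so they are equal.
\end{proof}

\subsection{Wheeler Automata from the Last Letters}

\begin{definition}
For states $u,v$ of a DFA, write $u\lhd v$ if $\alpha\prec\beta$ for some
$\alpha\in I_u$ and some $\beta\in I_v$. Two distinct states $u,v$ form an
\emph{obstruction} if they have a common cycle, $u\lhd v$, and $v\lhd u$.
\end{definition}

\begin{example}
In the minimum DFA of $ax^*b\,|\,cx^*d$, the states reached by $a$ and by $c$
have the common cycle $x$. They form an obstruction, since $a\prec c\prec ax$.
For $ax^*b\,|\,zx^*d$ there is no obstruction, since $ax^i\prec zx^j$ for all
$i,j$.
\end{example}

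The next lemma is the heart of the paper.

\begin{lemma}\label{window}
If a trimmed DFA $\A=(Q,s,\delta,F)$ for $\La$ has no obstruction, then $\La$
is recognised by a WDFA.
\end{lemma}

\begin{proof}
Let $k=|Q|^3$. For $\alpha,\beta\in\pf$, write $\alpha\sim\beta$ if
$\delta(s,\alpha)=\delta(s,\beta)$ and the two words have the same last $k$
letters. Here a word shorter than $k$ is equivalent only to itself. There are
finitely many classes $[\alpha]$, and $[\alpha]$ determines both whether
$\alpha a\in\pf$ and, if so, the class $[\alpha a]$. So the classes are the
states of a DFA for $\La$, with initial state $[\epsilon]=\{\epsilon\}$,
transitions $[\alpha]\xrightarrow{a}[\alpha a]$, and the classes contained in
$\La$ as final states.

\medskip

\emph{The classes are convex.} Suppose that $\alpha\prec\beta\prec\alpha'$ in
$\pf$ and $\alpha\sim\alpha'$, but $\beta\not\sim\alpha$. By (P2) the three
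words have the same last $k$ letters, so
$\delta(s,\beta)\ne\delta(s,\alpha)=\delta(s,\alpha')$. While reading these $k$
letters in parallel, the three runs visit $k+1$ triples of states. Some triple
$(u,v,u')$ is therefore visited twice, and the letters read between the two
visits form a common cycle $\gamma$ of $u,v,u'$.

Cut the three words at the first visit. By (P1) we obtain prefixes
\[ \alpha_0\prec\beta_0\prec\alpha_0',\qquad
\alpha_0\in I_u,\quad \beta_0\in I_v,\quad \alpha_0'\in I_{u'}, \]
so $u\lhd v$ and $v\lhd u'$. Moreover $v\ne u$ and $v\neq u'$, since runs that
meet end in the same state. Replacing $\gamma$ by a power, assume
$|\beta_0|<|\gamma|$. By (P3),
\[ \text{either}\quad \beta_0\prec\alpha_0\gamma\in I_u
\qquad\text{or}\qquad \beta_0\succ\alpha_0'\gamma\in I_{u'}. \]
In the first case $u,v$ form an obstruction, and in the second case $u',v$ do.
This is a contradiction.

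\medskip

\emph{The automaton is Wheeler.} Being disjoint and convex, the classes are
linearly ordered by $\prec$. The class $[\epsilon]$ is the minimum and has no
incoming edges. Consider transitions $[\alpha]\xrightarrow{a}[\alpha a]$ and
$[\beta]\xrightarrow{b}[\beta b]$. If $a\prec b$, then $\alpha a\prec\beta b$
and $\alpha a\not\sim\beta b$, so $[\alpha a]<[\beta b]$. If $a=b$ and
$[\alpha]<[\beta]$, then $\alpha a\prec\beta b$ by (P1), so
$[\alpha a]\le[\beta b]$.
\end{proof}

\section{Testing Wheelerness}

In this section $\A=(Q,s,\delta,F)$ is the minimum DFA of $\La$, with $n$
states and $m$ transitions.

\subsection{When is $\La$ Wheeler?}

The \emph{square} $\A^2$ is the graph on $Q\times Q$ with an $a$-labelled edge
from $(p,q)$ to $(\delta(p,a),\delta(q,a))$ whenever both states are defined.
The common cycles of $u$ and $v$ are the labels of the non-empty closed walks
at $(u,v)$.

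Let $\Lambda(p)=\{\en(\xi):\xi\in I_p\}$. This set consists of the labels of
the edges entering $p$, together with $\#$ if $p=s$. Call $(p,q)$ a
\emph{seed} if $\min\Lambda(p)\prec\max\Lambda(q)$.

\begin{lemma}\label{square}
We have $u\lhd v$ if and only if $(u,v)$ is reachable in $\A^2$ from a seed. In
this case $\alpha\prec\beta$ for some $\alpha\in I_u$ and $\beta\in I_v$ with
$|\alpha|,|\beta|<n^2+n$.
\end{lemma}

\begin{proof}
If $\alpha\in I_u$, $\beta\in I_v$, and $\alpha\prec\beta$, factor the two words
as in (\ref{colex}). Then $\theta$ leads from the seed
$(\delta(s,\xi),\delta(s,\zeta))$ to $(u,v)$.

Conversely, let $\theta$ label a shortest path from a seed $(p,q)$ to $(u,v)$,
so that $|\theta|<n^2$. Each symbol of $\Lambda(p)$ is $\en(\xi)$ for some
$\xi\in I_p$ with $|\xi|\le n$: take $\epsilon$, or a shortest path from $s$
followed by one edge into $p$. The same holds for $q$. So there are
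$\xi\in I_p$ and $\zeta\in I_q$ of length at most $n$ with
$\en(\xi)\prec\en(\zeta)$. Take $\alpha=\xi\theta$ and $\beta=\zeta\theta$.
\end{proof}

\begin{definition}
A triple of words $(\mu,\nu,\gamma)$ is a \emph{witness} if:
\begin{enumerate}
\item $\mu\in I_u$ and $\nu\in I_v$ for two distinct states $u,v$ of $\A$;
\item $\gamma$ is a common cycle of $u$ and $v$;
\item $\mu,\nu\prec\gamma$ or $\gamma\prec\mu,\nu$;
\item $|\mu|,|\nu|<|\gamma|$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
The following are equivalent:
\begin{itemize}
\item[(a)] $\La$ is not Wheeler;
\item[(b)] $\A$ has an obstruction;
\item[(c)] there is a witness with $|\gamma|<2n^2+n$;
\item[(d)] there is a witness.
\end{itemize}
In particular, $\La$ is not Wheeler if and only if there is a witness with
$|\gamma|\le 2+n+2n^2+n^3$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) is Lemma \ref{window}, and (c) $\Rightarrow$ (d) is
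trivial.

\medskip

(b) $\Rightarrow$ (c). Let $u,v$ be an obstruction. A shortest cycle of $\A^2$
through $(u,v)$ has length at most $n^2$. Hence some power $\gamma$ of its label
satisfies $n^2+n\le|\gamma|<2n^2+n$. By Lemma \ref{square} there are
$\alpha,\alpha'\in I_u$ and $\beta,\beta'\in I_v$, all shorter than $\gamma$,
with $\alpha\prec\beta$ and $\beta'\prec\alpha'$. If $\beta\prec\gamma$, then
$(\alpha,\beta,\gamma)$ is a witness. If $\alpha'\prec\gamma$, then
$(\alpha',\beta',\gamma)$ is a witness. Otherwise $\gamma\prec\alpha',\beta$,
and $(\alpha',\beta,\gamma)$ is a witness.

\medskip

(d) $\Rightarrow$ (a). Let $(\mu,\nu,\gamma)$ be a witness, and suppose that a
WNFA recognises $\La$. With the notation of Lemma \ref{convex}, there are only
finitely many sets $S(\cdot)$, so $S(\mu\gamma^i)=S(\mu\gamma^j)$ for some
$i,j$ with $j\ge i+2$. If $\mu,\nu\prec\gamma$, then (P3) gives
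$\mu\prec\nu\gamma$ and $\nu\prec\mu\gamma^{j-i-1}$, so by (P1)
\[ \mu\gamma^i\prec\nu\gamma^{i+1}\prec\mu\gamma^j. \]
If $\gamma\prec\mu,\nu$, all these inequalities are reversed. Either way, Lemma
\ref{convex} gives $S(\nu\gamma^{i+1})=S(\mu\gamma^i)$, so the two words have
the same right context. But they reach the distinct states $v$ and $u$ of the
minimum DFA, a contradiction.
\end{proof}

\begin{rem}
The proof does not assume that WNFAs can be determinised. It yields this fact:
by the theorem, the minimum DFA of a Wheeler language has no obstruction, and
Lemma \ref{window} then provides a WDFA.
\end{rem}

The bound in (c) is optimal up to a constant factor, when the alphabet is
allowed to grow.

\begin{example}\label{tight}
Let $r\ge2$, and use letters $c,d,a_i,b_i$ for $0\le i<r$, with $c$ and $d$ the
two smallest. Take $n=2r+1$ states $s,p_i,q_j$ for $0\le i,j<r$, all of them
final. The edges are, for every $i$,
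\[
s\xrightarrow{c}p_0,\quad s\xrightarrow{d}q_0,\quad
p_i\xrightarrow{a_i}p_i,\quad p_i\xrightarrow{b_i}p_{(i+1)\bmod r},\quad
q_j\xrightarrow{a_i}q_{j+1}\ \ (j<r-1),\quad q_{r-1}\xrightarrow{b_i}q_0.
\]
This DFA is minimum: only $s$ reads $c$, only $p_i$ reads $a_i^r$, and $q_j$
reads $a_0^t$ exactly for $t\le r-1-j$. Its language is not Wheeler, because
$(c,\,d,\,a_0^{r-1}b_0\cdots a_{r-1}^{r-1}b_{r-1})$ is a witness.

A cycle at $p_i$ begins with $a_i$ or $b_i$, and a cycle at $q_j$ has its first
$b$-letter in position $r-j$. So two distinct states with a common cycle
$\gamma$ must be some $p_i$ and some $q_j$. The cycle at $q_j$ shows that
$|\gamma|=rt$, where $t$ is the number of $b$-letters in $\gamma$. The cycle at
$p_i$ shows that $r$ divides $t$. Hence every witness has
$|\gamma|\ge r^2=(n-1)^2/4$.
\end{example}

\subsection{How Fast Can We Tell?}

\begin{theorem}\label{poly}
Given a DFA, one can decide in polynomial time whether its language is Wheeler.
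For a minimum DFA whose transitions are grouped by label, $O(n^2+mn)$ time is
enough.
\end{theorem}

\begin{proof}
Trimming and minimising take polynomial time \cite{Hop71}, so we may start from
$\A$. A letter that labels $m_a\le n$ transitions contributes $m_a^2\le nm_a$
edges to $\A^2$. Thus $\A^2$ and its seeds can be computed in time $O(n^2+mn)$.
By Lemma \ref{square}, one search from the seeds finds all pairs with
$u\lhd v$. The strongly connected components, computable in linear time
\cite{Tar72}, tell us which pairs lie on a cycle. Each pair of states can now be
tested for being an obstruction in constant time, and Theorem \ref{main} gives
the answer.
\end{proof}

This matches the worst-case bound of \cite{BCK23}, which also has a finer bound
in terms of the co-lexicographic width of $\A$.

\section{Conclusions and Open Problems}

Theorems \ref{main} and \ref{poly} contain the characterisation and the
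polynomial test of \cite{ADPP21}. Their proof shows that the current state of
the minimum DFA, together with a bounded number of recent letters, is all that
a Wheeler automaton ever needs to store. We leave three questions.

\begin{enumerate}
\item How small can $k$ be taken in Lemma \ref{window}, as a function of the
number of states?
\item Example \ref{tight} uses a number of letters linear in $n$. Are witnesses
of quadratic length also needed over a fixed alphabet?
\item Does the same construction give an equally short treatment of languages
of larger deterministic co-lexicographic width?
\end{enumerate}

\begin{thebibliography}{ADPP21}

\bibitem[ADPP20]{ADPP20}
J.~Alanko, G.~D'Agostino, A.~Policriti, and N.~Prezza.
\newblock Regular languages meet prefix sorting.
\newblock In {\em Proc.\ SODA 2020}, pages 911--930, 2020.

\bibitem[ADPP21]{ADPP21}
J.~Alanko, G.~D'Agostino, A.~Policriti, and N.~Prezza.
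\newblock Wheeler languages.
\newblock {\em Information and Computation}, 281:104820, 2021.
\newblock Theorem numbers refer to arXiv:2002.10303.

\bibitem[BCD$^+$25]{BCD25}
R.~Becker, G.~Castiglione, G.~D'Agostino, A.~Policriti, N.~Prezza, A.~Restivo,
and B.~Riccardi.
\newblock Universally Wheeler languages.
\newblock arXiv:2504.19537, 2025.

\bibitem[BCK$^+$23]{BCK23}
R.~Becker, D.~Cenzato, S.-H.~Kim, B.~Kodric, A.~Policriti, and N.~Prezza.
\newblock Optimal Wheeler language recognition.
\newblock In {\em Proc.\ SPIRE 2023}. arXiv:2306.04737.

\bibitem[BW94]{BW94}
M.~Burrows and D.~Wheeler.
\newblock A block-sorting lossless data compression algorithm.
\newblock Technical Report 124, Digital SRC, 1994.

\bibitem[CP21]{CP21}
N.~Cotumaccio and N.~Prezza.
\newblock On indexing and compressing finite automata.
\newblock In {\em Proc.\ SODA 2021}. arXiv:2007.07718.

\bibitem[DMP23]{DMP23}
G.~D'Agostino, D.~Martincigh, and A.~Policriti.
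\newblock Ordering regular languages and automata: Complexity.
\newblock {\em Theoretical Computer Science}, 949:113709, 2023.
arXiv:2203.12534.

\bibitem[GMS17]{GMS17}
T.~Gagie, G.~Manzini, and J.~Sir\'en.
\newblock Wheeler graphs: A framework for BWT-based data structures.
\newblock {\em Theoretical Computer Science}, 698:67--78, 2017.

\bibitem[Hop71]{Hop71}
J.~Hopcroft.
\newblock An $n\log n$ algorithm for minimizing states in a finite automaton.
\newblock In {\em Theory of Machines and Computations}, pages 189--196.
Academic Press, 1971.

\bibitem[Tar72]{Tar72}
R.~Tarjan.
\newblock Depth-first search and linear graph algorithms.
\newblock {\em SIAM Journal on Computing}, 1(2):146--160, 1972.

\end{thebibliography}

\end{document}
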